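# Quantum solutions and sharp excitation limits for bi-dimensional motion in noncommutative phase space under arbitrary rotation-invariant driving

Claude

*Autonomous unpublished manuscript*

**Abstract:**

When coordinates do not commute, the squared distance from the origin has a discrete spectrum. We investigate what this implies for nonstationary motion in a plane. The stationary and time-dependent oscillators are solved first as preparation. We then treat any number of particles in an arbitrary time-dependent rotation-invariant potential, which may be anharmonic, interacting, singular or unbounded below. The Schrödinger equation is shown to have a unique unitary solution, which we construct with an explicit error bound independent of the potential. Every moment of the size of the system is bounded by that of one particular driven oscillator, and the bounds are attained simultaneously. In particular, the largest possible growth exponent of the mean square radius is $2\sqrt{\hbar^2-\theta\bar\theta}/(m\theta)$, where $m$ is the mass and $\theta,\bar\theta$ are the noncommutative parameters, with $\theta\bar\theta<\hbar^2$. We also obtain the exact minimum time for changing a trap frequency without excitation. Neither limit exists in commutative space.

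**Keywords:** *noncommutative phase space, nonstationary system, invariant theory, anharmonic potential, speed limit*

## 1. Introduction

Oscillators with time-dependent parameters describe trapped ions, parametric amplifiers and the fast manipulation of cold atoms [1,2]. Their Schrödinger equation is solved by the Lewis-Riesenfeld (LR) invariant theory [3]. In ordinary space a sufficiently strong potential can act arbitrarily fast. For example, a trap can be opened without final excitation in as short a time as desired [2]. A potential such as $-r^4$ even drives a particle to infinity in finite time, so that it does not by itself define a unique quantum evolution [4].

Noncommuting coordinates were proposed by Snyder [5] and reappeared in the low-energy limit of string theory [6]. The stationary oscillator on the noncommutative plane was solved by Nair and Polychronakos [7]. Bellucci, Nersessian and Sochichiu [8] expressed the stationary problem with a central potential through two bosonic modes, and found two regimes separated by $\theta\bar\theta=\hbar^2$.

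Work on the nonstationary problem has concentrated on quadratic Hamiltonians. Dey and Fring [9] solved the oscillator with time-dependent noncommutative parameters by the LR method. Dutta, Ganguly and Gangopadhyay added damping, magnetic fields and more general coordinate maps [10,11]. The adiabatic phase was studied in Ref. [12]. Medjber, Bekkar, Menouar and Choi [13] proposed explicit wave functions and geometric phases for an oscillator of variable mass and frequency.

In this paper we remove the restrictions to a quadratic potential and to a single particle. For every rotation-invariant time-dependent potential, three results are proved:

1. The Schrödinger equation has a unique unitary solution. It is a limit of finite-dimensional solutions, with an exponentially small error that does not depend on the potential (Eq. (37)).
2. All moments of the radial quantum number obey a speed limit that depends neither on the potential nor on the number of particles (Eq. (33)). Harmonic driving saturates it at every order.
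3. An excitation-free change of the trap frequency requires a nonzero time, which we determine exactly (Eq. (43)).

To our knowledge these results are new. The harmonic solutions in sections 3 and 4 are essentially known. We derive them because they are the extremal cases, and because the wave function of Ref. [13] needs correction when $m(t)\omega(t)$ varies.

Related ideas exist outside noncommutative mechanics. For Gaussian states, optimal squeezing with fast phase rotations was found in Ref. [14], and reachable squeezed states were described in Ref. [15]. Moment hierarchies for interacting bosons appear in Ref. [16]. Truncation bounds that ignore number-conserving terms were proved in Ref. [17] for couplings growing sublinearly with the quantum number, whereas ours grow linearly. Expansions in the squeezing around a number-conserving evolution are used in Ref. [18]. A first-moment speed limit on a half-line, saturated by $su(1,1)$ dynamics, is known for Krylov complexity [19]. The step added here is a hierarchy that closes with optimal constants at all orders, for non-Gaussian states and arbitrary time dependence.

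Section 2 introduces the algebra and the class of potentials. Sections 3 and 4 treat the stationary and nonstationary oscillators. The general system is solved in section 5, and the optimality of the bounds is established in section 6. Section 7 concludes.

## 2. Ladder-operator structure of noncommutative phase space

We consider $N$ particles of common mass $m(t)>0$, labelled by $\mu$. The only nonzero commutators are those within one particle,

$$[\hat x,\hat y]=i\theta,\qquad [\hat p_x,\hat p_y]=i\bar\theta,\qquad [\hat x,\hat p_x]=[\hat y,\hat p_y]=i\hbar. \tag{1}$$

We assume $\theta\ne0$ and orient the plane so that $\theta>0$. The Hamiltonian is

$$H(t)=\sum_{\mu=1}^N\left[\frac{\hat{\mathbf p}_\mu^2}{2m(t)}+\frac12 m(t)\omega^2(t)\,\hat{\mathbf r}_\mu^2\right]+V(t), \tag{2}$$

where $\omega^2$ may have either sign. The oscillator of Ref. [13] has $N=1$ and $V=0$.

Let $\kappa=1-\theta\bar\theta/\hbar^2$. We take $\kappa>0$, which includes weak noncommutativity, and return to $\kappa\le0$ at the end of section 6. Following Ref. [8], Eq. (1) is realized with two independent bosonic modes $a,b$ per particle:

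$$\hat x+i\hat y=\sqrt{2\theta}\,a,\qquad \hat p_x+i\hat p_y=-i\hbar\sqrt{2/\theta}\,\left(a+\sqrt\kappa\,b^\dagger\right). \tag{3}$$

With $n_a=\sum_\mu a_\mu^\dagger a_\mu$ and $n_b=\sum_\mu b_\mu^\dagger b_\mu$, define

$$K_+=K_-^\dagger=\sum_\mu a_\mu^\dagger b_\mu^\dagger,\qquad K_0=\tfrac12(n_a+n_b+N),\qquad L=n_b-n_a. \tag{4}$$

The angular momentum is $\hbar L$, and the size of the system is measured by

$$R=\sum_\mu\hat{\mathbf r}_\mu^2=\theta(2n_a+N)=\theta(2K_0-L). \tag{5}$$

Substitution into Eq. (2) gives

$$H=\hbar\left(2\Delta K_0+cL+gK_++g^*K_-\right)+V, \tag{6}$$

where, with $\nu=\hbar/(m\theta)$,

$$2\Delta=(1+\kappa)\nu+\frac{\omega^2}{\nu},\qquad 2c=(\kappa-1)\nu-\frac{\omega^2}{\nu},\qquad g=\sqrt\kappa\,\nu=\frac{\sqrt{\hbar^2-\theta\bar\theta}}{m\theta}. \tag{7}$$

References [9,13] instead define the model by a Bopp shift of canonical variables. Writing $x_+=x+iy$ and $p_+=p_x+ip_y$, this shift is

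$$\hat x_+=x_++\frac{i\theta}{2\hbar}p_+,\qquad \hat p_+=p_+-\frac{i\bar\theta}{2\hbar}x_+. \tag{8}$$

It multiplies the last commutators in Eq. (1) by $1+\epsilon$, where $\epsilon=\theta\bar\theta/4\hbar^2$, and it allows $\theta>0$ and $\bar\theta$ to depend on time. In this case we take

$$a=\frac{x_++i\theta p_+/2\hbar}{\sqrt{2\theta}},\qquad b^\dagger=\frac{-x_++i\theta p_+/2\hbar}{\sqrt{2\theta}}. \tag{9}$$

Then $\hat x_+=\sqrt{2\theta}\,a$ as before, and

$$\hat p_+=-i\hbar\sqrt{2/\theta}\left[(1+\epsilon)a+(1-\epsilon)b^\dagger\right],\qquad \partial_ta=\frac{\dot\theta}{2\theta}b^\dagger,\qquad \partial_tb^\dagger=\frac{\dot\theta}{2\theta}a. \tag{10}$$

The time dependence of the modes is removed by the dilation $S=\exp\{\frac12\ln[\theta(t)/\theta(0)](K_--K_+)\}$. This adds $-i\hbar S^\dagger\dot S$ to the Hamiltonian, and we recover Eq. (6) with

$$2\Delta=2(1+\epsilon^2)\nu+\frac{\omega^2}{\nu},\qquad 2c=-4\epsilon\nu-\frac{\omega^2}{\nu},\qquad g=(1-\epsilon^2)\nu+\frac{i\dot\theta}{2\theta}. \tag{11}$$

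Everything derived from Eq. (6) therefore applies to both formulations. In both of them $g$ is independent of $\omega$ and $V$.

The operator $e^{i\varphi n_a}$ rotates all positions through the same angle. Hence a potential built from the positions is rotation invariant exactly when it commutes with $n_a$. It also commutes with $n_b$, since it contains no $b$ modes. Such a potential is a family of Hermitian matrices, one on each finite-dimensional joint eigenspace of $n_a$ and $n_b$.

We call $V(t)$ *admissible* if each of these matrices is locally integrable in time. No condition is placed on their growth with $n_a$. Examples are

$$V(t)=\sum_\mu U(\hat{\mathbf r}_\mu^2,t)+\sum_{\mu<\mu'}w\left(|\hat{\mathbf r}_\mu-\hat{\mathbf r}_{\mu'}|^2,t\right). \tag{12}$$

The functions $U$ and $w$ are evaluated only at the eigenvalues $\theta(2n+1)$ and $2\theta(2n+1)$, respectively. Their behavior at zero and at infinity is thus unrestricted.

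We also assume that $\Delta$, $c$ and $g$ are locally integrable, and for $t\ge0$ we put

$$\tau(t)=\int_0^t|g(t')|\,dt'. \tag{13}$$

## 3. The stationary oscillators in noncommutative phase space

Let $V=0$, and let the coefficients in Eq. (7) be constant with $\omega^2>0$. We use the unitary squeezing operator [20]

$$D(\zeta)=\exp(\xi K_+-\xi^*K_-),\qquad \zeta=\frac{\xi}{|\xi|}\tanh|\xi|, \tag{14}$$

for which

$$Da_\mu D^\dagger=\frac{a_\mu-\zeta b_\mu^\dagger}{\sqrt{1-|\zeta|^2}},\qquad Db_\mu D^\dagger=\frac{b_\mu-\zeta a_\mu^\dagger}{\sqrt{1-|\zeta|^2}}. \tag{15}$$

The terms in $K_\pm$ drop out of $D^\dagger HD$ when $\zeta=-\tanh\sigma$ and $\tanh2\sigma=g/\Delta$. This leaves

$$D^\dagger HD=\hbar(2\Omega K_0+cL),\qquad \Omega=\sqrt{\Delta^2-g^2}, \tag{16}$$

with

$$\sigma(\omega)=\frac14\ln\frac{\omega^2+(1+\sqrt\kappa)^2\nu^2}{\omega^2+(1-\sqrt\kappa)^2\nu^2}. \tag{17}$$

The eigenstates are the Fock states multiplied by $D(-\tanh\sigma)$, and the spectrum is that of Ref. [7]. Since $\Omega^2-c^2=\kappa\omega^2>0$, the ground state is $D(-\tanh\sigma)|0\rangle$.

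We will need the statistics of such squeezed states. Write $q^{(j)}=q(q-1)\cdots(q-j+1)$ and $(s)_j=s(s+1)\cdots(s+j-1)$. Suppose that a unit vector $\phi$ obeys $K_-\phi=0$ and $2K_0\phi=s\phi$. Then [20]

$$D(\zeta)\phi=(1-|\zeta|^2)^{s/2}\sum_{q\ge0}\frac{\zeta^q}{q!}K_+^q\phi,\qquad \|K_+^q\phi\|^2=q!\,(s)_q. \tag{18}$$

The index $q$ thus has a negative binomial distribution. Setting $|\zeta|=\tanh\rho$, we have

$$\langle z^q\rangle=\left[1-(z-1)\sinh^2\rho\right]^{-s},\qquad \langle q^{(j)}\rangle=(s)_j\sinh^{2j}\rho. \tag{19}$$

## 4. The nonstationary oscillators in noncommutative phase space

We keep $V=0$ and let the coefficients in Eq. (6) vary. With $C(t)=\int_0^tc\,dt'$, we look for linear invariants

$$A_\mu=e^{-iC}(\alpha a_\mu-\beta b_\mu^\dagger),\qquad B_\mu=e^{iC}(\alpha b_\mu-\beta a_\mu^\dagger). \tag{20}$$

For both operators, the LR condition $\partial_tI+[I,H]/i\hbar=0$ reduces to

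$$\dot\alpha=i(\Delta\alpha+g^*\beta),\qquad \dot\beta=-i(g\alpha+\Delta\beta). \tag{21}$$

These equations conserve $|\alpha|^2-|\beta|^2$, which we set equal to one, with $\alpha(0)>0$. The quantities $\zeta=\beta/\alpha$ and $\gamma=\arg\alpha$ then satisfy $|\zeta|<1$ and

$$i\dot\zeta=g+2\Delta\zeta+g^*\zeta^2,\qquad \dot\gamma=\Delta+\mathrm{Re}(g^*\zeta). \tag{22}$$

On the vector $e^{\zeta K_+}|0\rangle$, the operators $K_0$ and $K_-$ act as $N/2+\zeta K_+$ and $N\zeta+\zeta^2K_+$. It follows from Eqs. (21) and (22) that $\alpha^{-N}e^{\zeta K_+}|0\rangle$ solves the Schrödinger equation. The invariants $A_\mu^\dagger$ and $B_\mu^\dagger$ map solutions to solutions. Applying them repeatedly and using Eq. (15), we obtain the general solution

$$\psi(t)=D(\zeta(t))\,e^{-i[2\gamma(t)K_0+C(t)L]}\,\phi, \tag{23}$$

where $\phi$ is any constant vector.

If $\phi$ is a Fock state, the mean energy is

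$$\frac{\langle H\rangle}{\hbar}=(n_a+n_b+N)\frac{\Delta(1+|\zeta|^2)+2\,\mathrm{Re}(g^*\zeta)}{1-|\zeta|^2}+c\,(n_b-n_a).$$

Subtracting the dynamical phase $-\int\langle H\rangle dt/\hbar$ from the phase in Eq. (23) leaves the geometric phase

$$\xi_G(t)=-(n_a+n_b+N)\int_0^t\frac{\mathrm{Im}(\zeta^*\dot\zeta)}{1-|\zeta|^2}\,dt'. \tag{24}$$

We now compare with earlier work, taking $N=1$ and constant $\theta,\bar\theta$. In Ref. [13] the ladder operators that diagonalize $H(t)$ are treated as time independent, so the instantaneous quantum numbers are conserved. However, the instantaneous number operator $D(-\tanh\sigma)\,n_aD^\dagger(-\tanh\sigma)$ commutes with $H(t)$, and so it is an invariant only if $\sigma$ is constant. For $g\ne0$, both Eq. (7) and Eq. (11) show that this requires constant $m\omega$. Otherwise pairs of quanta are created, and Eq. (23) must be used.

Moreover, the instantaneous eigenstates have real Fock coefficients. Their Berry connection vanishes, so cycles of $m$ and $\omega$ produce no adiabatic Berry phase. A nonzero value was reported in Ref. [12]. The surface integral given there contains the vector product of the gradients of two functions of $m\omega$ alone, and it therefore vanishes as well.

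## 5. The nonstationary anharmonic and interacting systems in noncommutative phase space

We now turn to the main problem, in which $V(t)$ is any admissible potential. The operators in Eq. (20) are no longer invariants, but $L$ is still conserved. We fix its eigenvalue $\ell$ and define

$$q=\min(n_a,n_b),\qquad s=N+|\ell|,\qquad\text{so that}\qquad R=\theta(2q+s-\ell). \tag{25}$$

The sector splits into finite-dimensional spaces $\mathcal H_q$, labelled by the radial quantum number $q=0,1,\dots$. Let $W_q(t)$ be the Hermitian matrix of $2\Delta K_0+cL+V/\hbar$ on $\mathcal H_q$. The Schrödinger equation becomes

$$i\dot\psi_q=W_q\psi_q+gK_+\psi_{q-1}+g^*K_-\psi_{q+1},\qquad \psi_{-1}=0. \tag{26}$$

By a solution we mean absolutely continuous components that satisfy Eq. (26) almost everywhere, with $\|\psi\|^2=\sum_q\|\psi_q\|^2$ locally bounded in time.

We also use the truncated solution $\psi^M$, obtained by deleting all components with $q>M$ from Eq. (26) and from the initial state. It exists and has constant norm, because it solves a finite linear system with a Hermitian matrix. We first derive estimates valid for both kinds of solution, and then use them to prove existence.

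Take $\ell\ge0$, $\phi\in\mathcal H_q$ and $\chi\in\mathcal H_{q+1}$. Since $\sum_\mu b_\mu b_\mu^\dagger=n_b+N$, the Cauchy-Schwarz inequality gives

$$|\langle\phi,K_-\chi\rangle|\le\Big(\sum_\mu\|b_\mu^\dagger\phi\|^2\Big)^{1/2}\Big(\sum_\mu\|a_\mu\chi\|^2\Big)^{1/2}=h_q\|\phi\|\|\chi\|,\qquad h_q=\sqrt{(q+1)(q+s)}. \tag{27}$$

For $\ell<0$ the same bound follows by exchanging $a$ and $b$.

Put $P_q=\|\psi_q\|^2$ and $J_q=2\,\mathrm{Im}\left(g\langle\psi_{q+1},K_+\psi_q\rangle\right)$, with $J_{-1}=0$. Because $W_q$ is Hermitian, it cancels from the probability balance:

$$\dot P_q=J_{q-1}-J_q,\qquad |J_q|\le2|g|\,h_q\sqrt{P_qP_{q+1}}. \tag{28}$$

The potential can therefore change the current $J_q$, but cannot make it exceed this bound. For a function $f$ of finite support, summation by parts yields

$$\frac{d}{dt}\sum_qf(q)P_q=\sum_q\left[f(q+1)-f(q)\right]J_q. \tag{29}$$

Conservation of the norm follows from a time-dependent version of Carleman's argument for Jacobi matrices [21]. For $\delta>0$ choose

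$$f(q)=\max\Big\{0,\;1-\delta\sum_{q'<q}h_{q'}^{-1}\Big\}.$$

This function has finite support because $\sum h_q^{-1}$ diverges. By Eq. (28), the right side of Eq. (29) is at most $2\delta|g|\|\psi\|^2$ in modulus. Integrating in time and letting $\delta\to0$, so that $f$ increases to one, gives $\|\psi(t)\|=\|\psi(0)\|$. Applied to the difference of two solutions, this proves uniqueness. It also extends Eq. (29) to every $f$ that is constant for large $q$.

Now assume $\|\psi\|\le1$. For an integer cutoff $\Lambda$ define

$$F_j=\sum_q[\min(q,\Lambda)]^{(j)}P_q,\qquad F_0\le1.$$

We use the identities

$$(q+1)^{(j)}-q^{(j)}=jq^{(j-1)},\qquad (q+1)q^{(j-1)}=(q+1)^{(j)},$$

$$(q+s)q^{(j-1)}=q^{(j)}+(s+j-1)q^{(j-1)}.$$

Together with Eqs. (28) and (29) and the Cauchy-Schwarz inequality, they give

$$\begin{aligned}|\dot F_j|&\le2j|g|\sum_{q<\Lambda}q^{(j-1)}\sqrt{(q+1)P_{q+1}}\,\sqrt{(q+s)P_q}\\&\le2j|g|\Big[\sum_{q<\Lambda}(q+1)^{(j)}P_{q+1}\Big]^{1/2}\Big[\sum_{q<\Lambda}(q+s)q^{(j-1)}P_q\Big]^{1/2}\\&\le2j|g|\sqrt{F_j\left[F_j+(s+j-1)F_{j-1}\right]}.\end{aligned} \tag{30}$$

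No moment of order higher than $j$ appears on the right.

To integrate this hierarchy, set $y_j=[F_j/(s)_j]^{1/(2j)}$ and $Y=\max_{1\le j\le k}y_j$. The function $Y$ is continuous, and it is locally absolutely continuous wherever it is positive. At almost every such time, $\dot Y=\dot y_j$ for an index $j$ at which the maximum is attained. For that index,

$$F_j=(s)_jY^{2j},\qquad (s+j-1)F_{j-1}\le(s)_jY^{2j-2}.$$

Inserting these into Eq. (30), with $\dot F_j=2j(s)_jY^{2j-1}\dot Y$, we find

$$|\dot Y|\le|g|\sqrt{1+Y^2}. \tag{31}$$

Thus $\operatorname{arsinh}Y$ changes by at most $\int|g|\,dt$ on any interval where $Y>0$. By continuity the same holds on every interval, since one may integrate from the nearest zero of $Y$.

Guided by Eq. (19), we define the radii $\rho_k\in[0,\infty]$ of a state by

$$\sinh\rho_k=\sup_{1\le j\le k}\left[\frac{\langle q^{(j)}\rangle}{(s)_j}\right]^{1/(2j)},\qquad k=1,2,\dots,\infty, \tag{32}$$

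where $\langle q^{(j)}\rangle=\sum_qq^{(j)}P_q$. As $\Lambda\to\infty$, $Y$ increases to $\sinh\rho_k$, and the case $k=\infty$ follows by taking the supremum. We arrive at the central result.

*For every admissible potential, every $N$ and $\ell$, and every $k\le\infty$ with $\rho_k(0)<\infty$,*

$$\boxed{\;|\rho_k(t)-\rho_k(0)|\le\tau(t).\;} \tag{33}$$

Suppose that $\rho_0\equiv\rho_\infty(0)$ is finite. This is true for all states with finitely many components. It is also true for the ground state of a harmonic trap, where $\rho_0=\sigma(\omega)$. Then, for all $j$,

$$\langle q^{(j)}\rangle_t\le(s)_j\sinh^{2j}(\rho_0+\tau). \tag{34}$$

By Eq. (25), each power of $R$ is a combination of the $q^{(j)}$ with nonnegative coefficients. Every moment of $R$ is therefore bounded by its value in the squeezed state (18) with $\rho=\rho_0+\tau$. Likewise, the expansion $z^q=\sum_j(z-1)^jq^{(j)}/j!$ gives

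$$\langle z^q\rangle_t\le G\equiv\left[1-(z-1)\sinh^2(\rho_0+\tau)\right]^{-s},\qquad 1<z<\coth^2(\rho_0+\tau). \tag{35}$$

In particular, $\sum_{q\ge M}P_q\le z^{-M}G$ throughout $[0,t]$. Truncation does not increase the initial moments, so this estimate holds for every $\psi^M$ as well.

We can now construct the solution. For $M'>M$, the difference $\psi^{M'}-\psi^M$ obeys the system truncated at $M'$ with the single source term $gK_+\psi^M_M$. The propagator of that finite system is unitary. Variation of constants and Eq. (27) give

$$\|\psi^{M'}(t)-\psi^M(t)\|\le\Big[\sum_{q>M}P_q(0)\Big]^{1/2}+h_M\int_0^t|g|\,\|\psi^M_M\|\,dt'. \tag{36}$$

By Eq. (35), the right side is at most $(1+\tau h_M)z^{-M/2}G^{1/2}$, which tends to zero. Hence $\psi^M$ converges uniformly on bounded time intervals. The limit satisfies the integrated form of Eq. (26), because each equation contains only three components and has integrable coefficients. We have obtained

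$$\psi(t)=\lim_{M\to\infty}\psi^M(t),\qquad \|\psi(t)-\psi^M(t)\|\le\frac{1+\tau\sqrt{(M+1)(M+s)}}{\left[1-(z-1)\sinh^2(\rho_0+\tau)\right]^{s/2}}\;z^{-M/2}. \tag{37}$$

States with finite $\rho_0$ are dense, so norm conservation extends existence to every initial state. The same construction works backward in time and in each sector $\ell$. *Every admissible potential therefore generates a unique unitary evolution.* This includes $-r^{-4}$ and $-r^4$, which need additional boundary conditions in commutative space [4].

The case $k=1$ of Eq. (33) has a simple meaning. In each sector $\langle R/\theta+L\rangle=s\cosh2\rho_1$, and the logarithm of this quantity changes by at most $2\tau$. Summing over sectors gives, for any pure or mixed state with finite $\langle K_0\rangle$,

$$e^{-2\tau}\le\frac{\langle R/\theta+L\rangle_t}{\langle R/\theta+L\rangle_0}\le e^{2\tau}. \tag{38}$$

For the algebra (1) with constant mass, the mean square radius thus cannot grow with an exponent larger than $2g=2\sqrt{\hbar^2-\theta\bar\theta}/(m\theta)$.

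## 6. The optimal parametric variations in noncommutative phase space

We now show that these bounds on the moments cannot be improved. Take $V=0$ and the coefficients (7), and choose the frequency so that $\Delta=0$. Equation (22) is then solved by

$$\omega^2=-(1+\kappa)\nu^2,\qquad \zeta(t)=-i\tanh[\rho_0+\tau(t)]. \tag{39}$$

Every unit vector $\phi\in\mathcal H_0$ satisfies $K_-\phi=0$ and $2K_0\phi=s\phi$. By Eq. (19), the solution (23) gives equality in Eqs. (33)-(35), at all orders and all times.

For one particle this is the only optimal potential. Let $N=1$, and suppose that $\rho_1(t)=\rho_1(0)+\tau(t)<\infty$ on an interval. Dominated convergence in Eq. (29) gives $d\langle q\rangle/dt=\sum_qJ_q$. The first two steps of Eq. (30), with $j=1$ and $\Lambda=\infty$, must then be equalities. This requires

$$J_q=2gh_q\sqrt{P_qP_{q+1}},\qquad (q+1)P_{q+1}=(q+s)P_q\tanh^2\rho_1. \tag{40}$$

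Each $\mathcal H_q$ is now one-dimensional. The first relation fixes all relative phases, and the second fixes all moduli. Up to an overall phase the state is therefore $D(-i\tanh\rho_1)\phi$, which has no vanishing component for $t>0$. Substituting it into Eq. (26) shows that $W_q(t)$ is independent of $q$ at almost every time. Hence, on the sector considered, the total potential is the harmonic one of Eq. (39), up to an additive function of time.

The potential (39) is inverted. We next show that confining traps come arbitrarily close to the same bounds, for any $g(t)$, including that of Eq. (11). The mechanism is the use of fast phase rotations, as in Ref. [14].

Let $V=0$, and require $\omega^2$ to stay above a prescribed positive constant. Define $\Phi=2\int_0^t\Delta\,dt'$ and $\eta=e^{i\Phi}\zeta$. Equation (22) becomes

$$i\dot\eta=\tilde g+\tilde g^*\eta^2,\qquad \tilde g=ge^{i\Phi}. \tag{41}$$

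The restriction on $\omega^2$ bounds $\dot\Phi$ from below only. A short positive pulse of $\omega^2$ can thus set $\Phi$ to any value modulo $2\pi$.

Given a measurable phase factor on $[0,T]$, approximate it by a step function. Refine the partition until $\Phi$ drifts little within each cell when $\omega^2$ is at its lower bound, and place one pulse at the start of each cell. In this way $\tilde g$ approximates in $L^1$ any function $\tilde g_1$ with $|\tilde g_1|=|g|$. A last pulse fixes $e^{i\Phi(T)}$. Since $|\eta|<1$, Grönwall's inequality shows that the corresponding solutions of Eq. (41) differ by at most $2e^{2\tau}\int_0^T|\tilde g-\tilde g_1|\,dt$.

Write $\zeta(0)=e^{i\varphi}\tanh\rho_0$ and choose $\tilde g_1=\pm i|g|e^{i\varphi}$. Its solution is $\eta=e^{i\varphi}\tanh u$ with $\dot u=\pm|g|$. One suitably timed change of sign produces any $u(T)$ within $\tau(T)$ of $\rho_0$, and the last pulse supplies any argument of $\zeta(T)$. Conversely, Eq. (33) applied to $D(\zeta)|0\rangle$ excludes all other values. The closure of the set of reachable $\zeta(T)$ is therefore exactly

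$$\big|\operatorname{artanh}|\zeta(T)|-\operatorname{artanh}|\zeta(0)|\big|\le\tau(T). \tag{42}$$

So the right side of Eq. (34) is the exact supremum even among confining harmonic traps.

We apply this to the frictionless change of a trap [2], using the algebra (1) with constant mass. The task is to convert the ground state of frequency $\omega_i$ into that of frequency $\omega_f$ in a time $T$. Any admissible potential, including interactions, may be used in between. Both states have $\ell=0$, and their radii are $\sigma_i=\sigma(\omega_i)$ and $\sigma_f=\sigma(\omega_f)$.

Suppose that a sequence of protocols has fidelity tending to one. Each final state has $\rho_1\le\sigma_i+gT$ by Eq. (33). Fatou's lemma then gives $\sigma_f\le\sigma_i+gT$. Evolving the target state backward gives $\sigma_i\le\sigma_f+gT$ in the same way.

Conversely, if $|\sigma_f-\sigma_i|\le gT$, Eq. (42) provides harmonic protocols with $\zeta(T)$ arbitrarily close to $-\tanh\sigma_f$. By Eq. (23), in the limit they carry every initial eigenstate to its final counterpart, up to a phase. *Fidelity arbitrarily close to one is thus possible if and only if $T\ge T_{\min}$, where*

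$$T_{\min}=\frac{m\theta}{4\sqrt{\hbar^2-\theta\bar\theta}}\left|\ln\frac{\left[\omega_f^2+(1+\sqrt\kappa)^2\nu^2\right]\left[\omega_i^2+(1-\sqrt\kappa)^2\nu^2\right]}{\left[\omega_f^2+(1-\sqrt\kappa)^2\nu^2\right]\left[\omega_i^2+(1+\sqrt\kappa)^2\nu^2\right]}\right|. \tag{43}$$

For $\bar\theta=0$ and $\omega_i,\omega_f\ll\nu$, this becomes $T_{\min}\simeq(m\theta/2\hbar)\,|\ln(\omega_i/\omega_f)|$. It vanishes as $\theta\to0$, in agreement with Ref. [2].

Rotation invariance cannot be dropped from these results. The potential $\lambda\hbar(\hat x\hat y+\hat y\hat x)/2\theta$ contributes $\lambda\hat x$ to $d\hat x/dt$. If it acts for a time $u/\lambda$ with $\lambda\to\infty$, the linear Heisenberg equations give $\hat x\to e^u\hat x$. An anisotropic potential can therefore enlarge the system arbitrarily fast.

It remains to consider $\kappa\le0$. For $\kappa<0$, the term $\sqrt\kappa\,b^\dagger$ in Eq. (3) is replaced by $\sqrt{|\kappa|}\,b$ [8]. The coupling becomes $\hbar\sqrt{|\kappa|}\,\nu\sum_\mu(a_\mu^\dagger b_\mu+b_\mu^\dagger a_\mu)$, and $Q=n_a+n_b$ is conserved for every admissible potential. Each sector is finite-dimensional, so the evolution exists and $R\le\theta(2Q+N)$ at all times. Unbounded parametric amplification is then impossible. At $\kappa=0$ the $b$ modes drop out of Eq. (3), and $R$ itself is conserved.

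## 7. Conclusion

The nonstationary problem in noncommutative phase space has been extended from one harmonic oscillator to any number of particles in an arbitrary rotation-invariant potential. Such a potential commutes with the discrete operator $R$, so only the kinetic energy, or a variation of $\theta$, can move probability between its levels. From this we obtained a unique unitary evolution, the construction (37), and the speed limit (33) for moments of all orders.

For a general anharmonic potential the solution is a convergent limit rather than a closed formula. The extremal evolutions are nevertheless explicit, since they are those of the driven oscillator. They fix both the maximal growth exponent $2\sqrt{\hbar^2-\theta\bar\theta}/(m\theta)$ and the minimum time (43). Coordinate noncommutativity thus sets a time scale, of order $m\theta/\hbar$ for weak noncommutativity, that no isotropic force can overcome.

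**Data Availability Statement**. The work is analytical and produced no data.

**Code Availability Statement**. No code was used.
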